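\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inter}{{\rm int}}
\newcommand{\relint}{{\rm relint}}

\title{Diffuse Reflection Distance versus Link Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many \emph{diffuse reflections} are needed to replace a polygonal path that may turn anywhere. If the walls of a room are described by $b$-bit integers, then two points joined by $\ell$ links are joined by $O(\ell b)$ diffuse reflections. This holds in every fixed dimension, for any number of walls and holes, and it is tight in simple polygons. Without a bound on $b$, even a star-shaped polygon with $n$ walls can require $\lfloor n/2\rfloor-2$ reflections, which answers a question of Barequet et al.\ to within one reflection.
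\end{abstract}

\section{Introduction}

A matte wall scatters the light that reaches it back into the room in every direction. The light therefore travels along a \emph{diffuse reflection path}: a polygonal path whose links run through the interior of the room and whose turns lie on the walls, away from the corners. Mirrored walls can leave a point dark forever, as Tokarsky~\cite{T95} showed in response to a question of Klee~\cite{K69}. With matte walls every point is reached eventually, and the question is how soon.

For points $s$ and $t$ of a room $P$, let $D(s,t)$ be the least number of reflections on a diffuse reflection path from $s$ to $t$. Its maximum over interior points is the \emph{diffuse reflection diameter} $D(P)$. Settling a conjecture of Aanjaneya, Bishnu, and Pal~\cite{ABP08}, Barequet et al.~\cite{BC+16} proved the tight bound $D(P)\le\lfloor n/2\rfloor-1$ for simple polygons with $n$ vertices. Fox-Epstein, T\'oth, and Winslow~\cite{FTW16} showed that $\lfloor (n-2)/4\rfloor$ reflections suffice from a well-chosen source, for polygons in general position. In a simple polygon, $D(s,t)$ can be computed in polynomial time using the work of Aronov et al.~\cite{AD06}. In polygons with holes it is NP-hard to compute~\cite{KL+17}.

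These extremal bounds count walls, and the polygons that attain them are long winding corridors, in which \emph{every} path has many turns. They do not show whether it costs anything to require that the turns lie on the walls. Barequet et al.~\cite{BC+16} raised the basic case as an open problem. In a star-shaped polygon, any two points are joined by a path with a single turn, but how many reflections are needed?

\paragraph{Results}
We first prove a bound that does not depend on the number of walls, the topology of the room, or the dimension. Rooms are defined in Section~\ref{sec:prelim}; they include polygons with holes and arbitrary polyhedra.

\begin{theorem}\label{thm:clearance}
Let $P\subset\RR^d$ be a room, $d\ge2$. If a polygonal path from $s$ to $t$ in $P$ has links of lengths $L_1,\dots,L_\ell$ and stays at distance at least $\delta>0$ from $\partial P$, then
\[ D(s,t)\le C\sum_{i=1}^{\ell}\log(2+L_i/\delta), \]
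where $C$ is an absolute constant.
\end{theorem}

The \emph{link distance} $L(s,t)$ is the least number of links on a polygonal path from $s$ to $t$ through the interior of $P$. Clearly $D(s,t)\ge L(s,t)-1$. The next theorem is a sharp converse. A room has \emph{precision} $U\ge2$ if its walls are defined by linear equations with integer coefficients of absolute value at most $U$.

\begin{theorem}\label{thm:precision}
For fixed $d\ge 2$, any two points of a room in $\RR^d$ of precision $U$ satisfy
\[ D(s,t)=O(L(s,t)\log U). \]
Conversely, there is a constant $c$ such that for all $\ell\ge2$ and $U\ge\ell^c$, some simple polygon of precision $U$ has interior points with $L(s,t)\le\ell$ and $D(s,t)=\Omega(\ell\log U)$.
\end{theorem}

For example, consider a polygon or polyhedron that is visible from one interior point and whose $n$ vertices have integer coordinates of size $n^{O(1)}$. Every source illuminates it after $O(\log n)$ reflections. Theorem~\ref{thm:precision} also yields a data structure of size $O(n\log n)$ that answers two-point distance queries in a simple polygon with additive error $O(\log U)$ (Corollary~\ref{cor:queries}).

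When the precision is unrestricted, being star-shaped saves at most one reflection in the worst case.

\begin{theorem}\label{thm:star}
For every $n\ge8$, there is a star-shaped polygon $P$ with $n$ vertices and $D(P)\ge\lfloor n/2\rfloor-2$.
\end{theorem}

In particular, $D(s,t)$ is not bounded by any function of $L(s,t)$ alone. We do not decide whether the last reflection can be saved. Finally, a short argument settles a second problem from~\cite{BC+16}.

\begin{theorem}\label{thm:reflex}
The maximum of $D(P)$ over all simple polygons with $r$ reflex vertices is $r$.
\end{theorem}

\paragraph{Related Results for Link Paths}
In a simple polygon, a minimum-link path can be found in linear time~\cite{S86}, and link distance queries can be answered in logarithmic time~\cite{AMS95}. Ghosh et al.~\cite{GG+12} gave an algorithm that transforms a minimum-link path into a diffuse reflection path, not necessarily an optimal one. Theorem~\ref{thm:star} shows that any such transformation must sometimes turn two links into about $n/2$. Bishnu et al.~\cite{BG+13} studied a restricted class of diffuse reflection paths that share the convexity properties of minimum-link paths; such paths need not exist. Kostitsyna et al.~\cite{KL+17} bounded the number of bits needed to describe optimal paths of both kinds. Here the number of bits in the input governs the number of turns itself.

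\section{Preliminary Definitions}\label{sec:prelim}

Fix a finite arrangement of hyperplanes in $\RR^d$. A \emph{cell} is a component of the complement of the hyperplanes, and a \emph{flat} is a nonempty intersection of some of them. A \emph{room} $P$ is a union of closures of bounded cells whose interior $\inter(P)$ is connected. It has precision $U$ if the hyperplanes can be given by equations with integer coefficients in $[-U,U]$. A polygon with vertices in $\{0,\dots,N\}^2$ has precision $2N^2$.

A \emph{wall point} is a point of $\partial P$ near which $P$ agrees with a closed halfspace. Every other boundary point lies in a flat of codimension two. A point $x$ \emph{sees} $y$ if $\relint(xy)\subset\inter(P)$. In a \emph{diffuse reflection path}, consecutive vertices see each other and all interior vertices are wall points. The endpoints may be any points of $P$. Likewise, the paths that define $L(s,t)$ lie in $\inter(P)$ except possibly for their endpoints.

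In a small ball around any of its points, $P$ agrees with a cone. Together with compactness, this gives the following fact.
\begin{itemize}
\item[\textbf{(S)}] If $x$ sees $q\neq x$ and $B$ is a ball centered at $q$, then $\relint(xw)\setminus B\subset\inter(P)$ for all $w$ sufficiently close to $q$.
\end{itemize}

Balls and ellipsoids are open, and $B(c,\rho)$ is the ball with center $c$ and radius $\rho$. For an ellipsoid $G$, we write $\lambda G$ for its dilate by the factor $\lambda$ about its own center. An ellipsoid $E$ is \emph{empty} if $E\subset P$, and it \emph{touches} at $q$ if $q\in\partial E\cap\partial P$. A point $x$ \emph{faces} $(E,q)$ if $x$ sees $q$ and lies strictly on the same side as $E$ of the tangent hyperplane of $E$ at $q$. This is the case, for instance, if $x$ sees $q$ and the segment $xq$ meets $E$.

A \emph{touching path} is a polygonal path in which consecutive vertices see each other, and in which every interior vertex $q$ has an empty ellipsoid $E$, touching at $q$, such that both neighbors of $q$ face $(E,q)$. Such a path may turn at the corners of $P$. Touching paths and diffuse reflection paths are preserved by invertible affine maps.

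\section{A Sequence of Empty Ellipsoids}\label{sec:ellipsoids}

To prove Theorem~\ref{thm:clearance}, we follow the given path with a sequence of empty ellipsoids, each close to the previous one, and inflate each of them until it touches $\partial P$. This resembles the chains of balls behind the quasihyperbolic metric~\cite{GP76}. The difference is that an ellipsoid can stretch, and so it crosses a long link in logarithmically many steps.

\paragraph{Moving the turns off the corners}
We first show that it is enough to construct a touching path.

\begin{proposition}\label{pp:corner}
Let $E$ be an empty ellipsoid touching at $q$, and let $x$ and $y$ face $(E,q)$. Then there is a diffuse reflection path from $x$ to $y$ with one or three reflections, whose first and last reflection points can be taken arbitrarily close to $q$.
\end{proposition}

\begin{proof}
Let $H\supset E$ be the open halfspace bounded by the tangent hyperplane at $q$. We measure height from $\partial H$, positively in $H$. Let $B$ be a ball centered at $q$ in which $P$ agrees with a cone with apex $q$. Every ray from $q$ into $H$ starts inside $E$, so $H\cap B\subset\inter(P)$.

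Choose a point $q'\notin P$ very close to $q$, avoiding every proper affine subspace spanned by $x$, $y$, and a flat. Let $T$ be the convex hull of $x$, $y$, and $q'$. Since $x$ and $y$ have positive height, $T\setminus H$ shrinks to $q$ as $q'\to q$, and we may assume that it lies in $B$. Let $w$ be a highest point of the compact set $(T\setminus H)\setminus\inter(P)$, which contains $q'$. All points of $T\cap B$ that are higher than $w$ lie in $\inter(P)$. Hence $w\in\partial P$, and near $w$ the triangle $wxy$ lies in $\inter(P)\cup\{w\}$. By (S), both $x$ and $y$ see $w$. If $w$ is a wall point, then $(x,w,y)$ is the required path.

Otherwise, let $F$ be the smallest flat containing $w$. Since $w\in T\setminus xy$, the affine span of $F$, $x$, and $y$ contains $q'$, and is therefore $\RR^d$. So $F$ has codimension exactly two. Near $w$, the set $\inter(P)$ is then a disjoint union of open wedges with spine $F$. The triangle $wxy$ shows that the segments $wx$ and $wy$ start in the same wedge. This wedge has angle less than $2\pi$ and is bounded by two walls $W_1$ and $W_2$.

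Let $N_i$ be the set of directions from $w$ into the wedge whose dihedral angle with $W_i$, measured inside the wedge, is less than $\pi$. A point that sees $w$ from a direction in $N_i$ also sees all wall points of $W_i$ sufficiently close to $w$, by (S). The open sets $N_1$ and $N_2$ cover all directions into the wedge, and they intersect. For almost every direction in $N_1\cap N_2$, the ray from $w$ first returns to $\partial P$ at a wall point $z$. Close to $w$, choose wall points $w',w''\in W_1\cup W_2$ that are seen by $x$ and by $y$, respectively. Both are seen by $z$, and $(x,w',z,w'',y)$ is the required path.
\end{proof}

\begin{corollary}\label{cor:touching}
If there is a touching path from $s$ to $t$ with $k$ interior vertices, then $D(s,t)\le3k$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pp:corner} to the interior vertices one at a time. When $q$ is replaced, each neighbor of $q$ becomes adjacent to a point that it sees and that is arbitrarily close to $q$. The facing conditions at the vertices not yet replaced are therefore preserved.
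\end{proof}

\paragraph{Passing between close ellipsoids}
Two boundary points that are close together need not see each other. We join them through a third point, found by sliding a ball away from them.

\begin{proposition}\label{pp:slide}
Let the closure of $B(c,\rho)$ lie in $\inter(P)$, and let $e$ be a unit vector. Let $h>0$ be the least value for which $E=B(c+he,\rho)$ touches $\partial P$, say at $z$. Suppose that $x$ sees every point of $B(c,\rho)$, that $\langle x-c,e\rangle\le0$, and that $x$ is at distance less than $\rho$ from the line $c+\RR e$. Then $x$ faces $(E,z)$, and $xz$ meets $B(c,\rho)$.
\end{proposition}

\begin{proof}
The set $K=\bigcup_{h'\le h}B(c+h'e,\rho)$, where negative $h'$ are included, is open and convex and contains $x$. By the minimality of $h$, we have $\langle z-c-he,e\rangle\ge0$. Hence $z\in\partial K$, and the tangent hyperplane of $E$ at $z$ supports $K$. So $x$ is strictly on the correct side of this hyperplane, and $\relint(xz)\subset K$.

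The segment $xz$ meets the hyperplane through $c$ orthogonal to $e$ at a point $p\in B(c,\rho)$, and $x$ sees $p$. The part of the segment between $p$ and $z$ lies in the empty balls $B(c+h'e,\rho)$ with $0\le h'\le h$. Thus $x$ sees $z$.
\end{proof}

\begin{proposition}\label{pp:step}
Let $E$ and $E'$ be empty ellipsoids touching at $q$ and $q'$. Suppose that some ellipsoid $G$ satisfies $G\subset E\cap E'$ and $E\cup E'\subset1.03\,G$. Then there is a touching path from $q$ to $q'$, with at most one interior vertex, each of whose links meets $G$.
\end{proposition}

\begin{proof}
After an affine map, $G=B(0,1)$ and $1\le|q|,|q'|\le1.03$. By the convexity of $E$ and $E'$, both $q$ and $q'$ see all of $G$.

If $|q-q'|\ge1/2$, then the midpoint of $qq'$ has squared norm at most $1.03^2-1/16<1$. It lies in $G$, so $q$ sees $q'$.

If $|q-q'|<1/2$, apply Proposition~\ref{pp:slide} to $B(0,1/2)$ and $e=-q/|q|$. Its hypotheses hold for $x=q$ and for $x=q'$, so $(q,z,q')$ is the required path.
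\end{proof}

Let $\eta=1/250$. Two empty ellipsoids are \emph{neighbors} if they can be labeled $G$ and $G'$ so that, after an affine map,
\[ G=B(0,1)\quad\text{and}\quad B(c,1)\subset G'\subset B(c,1+\eta), \]
where $c$ is the center of $G'$ and $|c|\le\eta$. The \emph{inflation} of an empty ellipsoid is its largest empty dilate. An inflation touches $\partial P$.

\begin{proposition}\label{pp:inflate}
The inflations of two neighbors satisfy the hypothesis of Proposition~\ref{pp:step}.
\end{proposition}

\begin{proof}
Write the inflations as $E=B(0,r)$ and $E'=r'G'$. Since $r\ge1$, we have $|c|\le\eta r$. Both inflations touch $\partial P$, so neither contains the closure of the other. Hence $r'(1+\eta)+|c|\ge r$ and $r'-|c|\le r$, which gives $(1-2\eta)r\le r'\le(1+\eta)r$. It follows that
\[ B(0,(1-3\eta)r)\subset E'\subset B(0,(1+4\eta)r). \]
The same inclusions hold for $E$, and $(1+4\eta)/(1-3\eta)<1.03$.
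\end{proof}

\paragraph{Following a path}
We now build the sequence of ellipsoids.

\begin{lemma}\label{lem:chain}
Let $(p_0,\dots,p_\ell)$ be a path in $P$, at distance at least $\delta$ from $\partial P$, with links of lengths $L_1,\dots,L_\ell$. Let $E$ and $E'$ be the largest empty balls centered at $p_0$ and $p_\ell$, touching at given points $q$ and $q'$. Then there is a touching path from $q$ to $q'$ with $O(\sum_i\log(2+L_i/\delta))$ interior vertices, whose first link meets $E$ and whose last link meets $E'$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Consider a link from $p$ to $p+Lu$, where $|u|=1$. For $\delta\le a\le\delta+L/2$, let $G(a)$ be the ellipsoid with center $p+(a-\delta)u$, semiaxis $a$ along $u$, and all other semiaxes $\delta$. Its points have the form
\[ p+(a-\delta)\bigl(1+\langle\xi,u\rangle\bigr)u+\delta\xi,\qquad|\xi|<1. \]
They are at distance less than $\delta$ from the link, so $G(a)$ is empty. If $a\le a'\le(1+\eta)a$, then $G(a)$ and $G(a')$ are neighbors. Thus $O(\log(2+L/\delta))$ steps between neighbors lead from $B(p,\delta)$ to the ellipsoid $G(\delta+L/2)$, which is centered at the midpoint of the link. By symmetry, equally many steps lead on to $B(p+Lu,\delta)$.

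Concatenate these sequences over all links, and inflate every ellipsoid. This gives empty ellipsoids $E=E_0,E_1,\dots,E_N=E'$. Choose touching points $q=q_0,q_1,\dots,q_N=q'$. By Propositions~\ref{pp:step} and~\ref{pp:inflate}, there is a touching path from $q_j$ to $q_{j+1}$ with at most one interior vertex, whose links meet $E_j\cap E_{j+1}$. In the concatenation of these paths, both links at $q_j$ meet $E_j$, so the concatenation is a touching path.
\end{proof}

\begin{restated}{\ref{thm:clearance}}
If a path from $s$ to $t$ in a room $P$ has links of lengths $L_1,\dots,L_\ell$ and stays at distance at least $\delta$ from $\partial P$, then $D(s,t)\le C\sum_i\log(2+L_i/\delta)$ for an absolute constant $C$.
\end{restated}

\begin{proof}
Extend the path of Lemma~\ref{lem:chain} to the centers $s$ and $t$ of $E$ and $E'$. The result is a touching path, and Corollary~\ref{cor:touching} applies.
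\end{proof}

\section{Diffuse Reflection Paths in Star-Shaped Polygons}\label{sec:star}

The stretching in Lemma~\ref{lem:chain} is slow when the room closely surrounds a whole family of concentric ellipses. The region $|xy|\le1$ does this, and our construction is a polygonal version of it. Light has to advance into two opposite arms at the same time, as in the dependent pockets of~\cite{FTW16}.

\paragraph{An infinite cross}
Define $v_i\in\ZZ^2$, for all $i\in\ZZ$, by
\[ v_0=(1,0),\qquad v_1=(0,1),\qquad v_{i+1}=v_{i-1}+4v_i. \]
Let $p_0=0$, $p_1=1$, and $p_{j+1}=4p_j+p_{j-1}$. For $j\ge0$ we have
\begin{equation}\label{eq:vertices}
v_{j+1}=(p_j,p_{j+1})\qquad\text{and}\qquad v_{-j}=(-1)^j(p_{j+1},-p_j).
\end{equation}
The segments $\pm[v_{i-1},v_{i+1}]$ form four infinite chains. These are the classical Klein sails of the continued fraction $[4;4,4,\dots]$; see~\cite{Ka13}. The linear map $v_i\mapsto v_{i+1}$ has eigenvalues $2\pm\sqrt5$, whose product is $-1$. Hence its eigenlines divide the plane into four sectors, and each sector contains one chain, inscribed in a branch of a hyperbola asymptotic to the eigenlines. Let $X$ be the closed region between the four chains. It is star-shaped with respect to the origin.

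By \emph{frame $i$} we mean coordinates with respect to the basis $(v_i,v_{i+1})$. Since the recurrence does not depend on $i$, the region $X$ looks the same in every frame; see Fig.~\ref{fig:frame}. By~\eqref{eq:vertices}, the four chains lie in the halfplanes $x\ge1$, $y\ge1$, $x\le-1$, and $y\le-1$, and each covers half of one side of the square $[-1,1]^2$. So $X$ consists of this square and four \emph{arms}. The left arm is attached along $\{-1\}\times[0,1]$, the upper arm along $[0,1]\times\{1\}$, and the right and lower arms are their reflections in the origin.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \r in {0,180}{
\begin{scope}[rotate=\r]
\fill[black!15] (-1,0)--(-2,1)--(-4,1)--(-4,0.75)--cycle;
\fill[black!40] (0,1)--(1,2)--(1,3)--(0.5,3)--cycle;
\draw[thick] (-4,1)--(0,1)--(0.5,3);
\draw[thick] (4,-0.75)--(1,0)--(1,3);
\draw (-1,0)--(-2,1) (0,1)--(1,2);
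\draw[dashed] (0,-1)--(1,2);
\end{scope}}
\draw[dotted] (-1,-1) rectangle (1,1);
\fill (1,0) circle (1.5pt) node[above right] {$v_i$};
\fill (0,1) circle (1.5pt) node[above left] {$v_{i+1}$};
\node at (-2.6,1.3) {$R_i$};
\node at (2.6,-1.3) {$R_i$};
\node at (1.35,2.5) {$F_i$};
\node at (-1.35,-2.5) {$F_i$};
\end{tikzpicture}
\caption{The region $X$ in frame $i$. The dashed chords bound $R_{i+1}$.}
\label{fig:frame}
\end{figure}

In frame $i$, let $R_i$ be the closed part of the left arm beyond the chord from $(-1,0)$ to $(-2,1)$, together with its reflection in the origin. Let $F_i$ be the closed part of the upper arm beyond the chord from $(0,1)$ to $(1,2)$, together with its reflection.

In frame $i$ we have $v_{i+2}-2v_{i+1}=(1,2)$, so the chords that bound $R_{i+1}$ are $\pm[(0,-1),(1,2)]$. They have the same four endpoints as the chords that bound $F_i$, and they cut off the complementary parts of the four chains. Thus
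\begin{equation}\label{eq:nested}
R_i\subset R_{i+1},\qquad F_{i+1}\subset F_i,\qquad\partial X\subset R_{i+1}\cup F_i.
\end{equation}

\begin{proposition}\label{pp:hidden}
Within $X$, no point of $R_i\setminus\{\pm v_i\}$ sees a point of $F_i\setminus\{\pm v_{i+1}\}$.
\end{proposition}

\begin{proof}
We work in frame $i$. By symmetry, consider a point $z\ne(-1,0)$ in the left part of $R_i$. The vertices of this part are $(-2,1)$ and the points $(-p_{j+1},p_j)$, $j\ge0$. They all satisfy $0\le y\le-x-1$, and hence so does $z$. In particular, $z$ lies strictly to the left of the line $x=-1$.

A line of sight from $z$ to $F_i$ must cross this line at a height strictly between $0$ and $1$. It passes above $(-1,0)$, so its slope is greater than $-1$. For $-1\le x\le0$ it therefore stays above $y=-1$, and it cannot enter the lower arm. To reach a point of the upper arm other than $(0,1)$, it must pass strictly below $(0,1)$. Then its slope is less than $1$, and it satisfies $y<1+x$ for all $x\ge0$. So it misses the chord from $(0,1)$ to $(1,2)$ and cannot reach $F_i$.
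\end{proof}

\paragraph{Closing the arms}
Fix $m\ge2$, and let
\[ S=v_1-5v_0,\qquad S'=v_0-v_1,\qquad T=v_{m-1}+5v_m,\qquad T'=-v_{m-1}-v_m. \]
Each of the four chords $[v_{-1},S]$, $[v_0,S']$, $[v_{m+1},T]$, and $[-v_m,T']$ extends an edge of $X$ across one arm, up to the opposite chain. Cutting off the arms along these chords leaves a polygon $P_m$. Its vertices are
\[ S,\ S',\ T,\ T',\qquad v_1,\dots,v_m,\qquad -v_0,\dots,-v_{m-1}, \]
so there are $2m+4$ of them. The origin lies strictly on the inner side of every edge, so it sees all of $P_m$. For example, the vertices of $P_2$, in counterclockwise order, are
\[ (1,-1),\ (1,4),\ (5,21),\ (0,1),\ (-5,1),\ (-1,0),\ (-1,-5),\ (0,-1). \]
The first two cuts lie in $R_1$ and the last two lie in $F_{m-2}$. By~\eqref{eq:nested},
\begin{equation}\label{eq:boundary}
\partial P_m\subset R_{i+1}\cup F_i\qquad\text{for }0\le i\le m-2.
\end{equation}

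\begin{lemma}\label{lem:slow}
Let $s\in R_0\cap P_m$ and $t\in F_{m-1}\cap P_m$ be different from all points $\pm v_i$. Then $D(s,t)\ge m$ in $P_m$.
\end{lemma}

\begin{proof}
Suppose that $(s=x_0,x_1,\dots,x_k,t)$ is a diffuse reflection path with $k\le m-1$. Points that see each other in $P_m$ also see each other in $X$. The points $\pm v_1,\dots,\pm v_{m-1}$ are corners of $P_m$, so the path does not turn at them.

We claim that $x_i\in R_i$ for $0\le i\le k$. This holds for $i=0$. If $x_i\in R_i$ and $i<k$, then $x_{i+1}\notin F_i$ by Proposition~\ref{pp:hidden}, and so $x_{i+1}\in R_{i+1}$ by~\eqref{eq:boundary}. But now $x_k\in R_k$ sees $t\in F_{m-1}\subset F_k$, which contradicts Proposition~\ref{pp:hidden}.
\end{proof}

In particular, Lemma~\ref{lem:slow} applies to the following interior points of $P_m$, which lie near $S$ and $T$:
\begin{equation}\label{eq:st}
s=\tfrac{15}{16}v_1-\tfrac92v_0,\qquad t=\tfrac{15}{16}v_{m-1}+\tfrac92v_m.
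\end{equation}

\begin{restated}{\ref{thm:star}}
For every $n\ge8$, there is a star-shaped polygon $P$ with $n$ vertices and $D(P)\ge\lfloor n/2\rfloor-2$.
\end{restated}

\begin{proof}
Let $m=\lfloor n/2\rfloor-2$. If $n$ is even, take $P_m$ and the points in~\eqref{eq:st}. If $n$ is odd, also cut off the convex corner $S'$ with a very short edge. The polygon remains star-shaped. The new edge lies in $R_1$, so~\eqref{eq:boundary} and Lemma~\ref{lem:slow} remain valid.
\end{proof}

\section{Rooms of Bounded Precision}\label{sec:precision}

A minimum-link path may be forced extremely close to the boundary, so we cannot apply Theorem~\ref{thm:clearance} to it directly. Instead, we move each link separately and then reconnect the links. In this section, implied constants may depend on $d$.

We use the following special case of a theorem of Basu, Pollack, and Roy~\cite{BPR96}. Consider any finite system of strict polynomial inequalities in a fixed number of variables, with degree at most two and integer coefficients of at most $b$ bits. If it has a real solution, then it has a rational solution whose coordinates have $O(b)$ bits.

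\begin{proposition}\label{pp:round}
Let $P$ have precision $U$, and let $L(s,t)=\ell\ge1$. There are $\delta=U^{-O(1)}$ and a path $(x_1,y_1,x_2,\dots,x_\ell,y_\ell)$ in $P$, at distance greater than $\delta$ from $\partial P$, such that $s$ sees all of $B(x_1,\delta)$ and $t$ sees all of $B(y_\ell,\delta)$.
\end{proposition}

\begin{proof}
Shorten a minimum-link path slightly at both ends and perturb its vertices. We obtain a path $(a_0,\dots,a_\ell)$ in $\inter(P)$ with generic vertices, where $s$ and $t$ lie in the closures of the cells of $a_0$ and $a_\ell$.

Let $h$ and $h'$ range over the integer affine functions that define distinct hyperplanes of the arrangement, and consider the polynomials
\[ h(x),\qquad h(y),\qquad h(x)h'(y)-h'(x)h(y) \]
in $(x,y)\in\RR^{2d}$. By genericity, none of them vanishes at $(a_{i-1},a_i)$. Choose a rational pair $(x_i,y_i)$ with $O(\log U)$ bits at which they have the same signs.

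The signs determine which hyperplanes the segment $xy$ crosses. They also determine the order of the crossings, which occur at the parameters $h(x)/(h(x)-h(y))$. Hence $x_iy_i$ passes through the same cells as $a_{i-1}a_i$, crossing one hyperplane at a time, and so it lies in $\inter(P)$. The points $y_i$ and $x_{i+1}$ both lie in the cell of $a_i$, so $y_ix_{i+1}\subset\inter(P)$ as well.

In the maximum norm, the distance from one of these segments to a face of the arrangement in $\partial P$ is positive. It is the optimum of a linear program with $O(d)$ variables and coefficients of $O(\log U)$ bits, so it is at least $U^{-O(1)}$ by Cramer's rule. The distances from $x_1$ and $y_\ell$ to the hyperplanes are also at least $U^{-O(1)}$. Take $\delta$ smaller than all these distances. Then $B(x_1,\delta)$ lies in a convex cell whose closure contains $s$, and similarly for $B(y_\ell,\delta)$ and $t$.
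\end{proof}

\begin{restated}{\ref{thm:precision}}
For fixed $d$, any two points of a room in $\RR^d$ of precision $U$ satisfy $D(s,t)=O(L(s,t)\log U)$. There is a constant $c$ such that for all $\ell\ge2$ and $U\ge\ell^c$, some simple polygon of precision $U$ has interior points with $L(s,t)\le\ell$ and $D(s,t)=\Omega(\ell\log U)$.
\end{restated}

\begin{proof}
For the upper bound, take the path from Proposition~\ref{pp:round}. Slide $B(x_1,\delta)$ directly away from $s$ (in any direction if $x_1=s$) until it first touches $\partial P$. Let $E$ be the resulting ball and $q$ a touching point. By Proposition~\ref{pp:slide}, $s$ faces $(E,q)$. Define $E'$ and $q'$ from $y_\ell$ and $t$ in the same way.

Extend the path to the centers of $E$ and $E'$. It now has at most $2L(s,t)+1$ links and stays at distance at least $\delta$ from $\partial P$. Each link has length $U^{O(1)}$, since the vertices of the arrangement have coordinates of that size. Lemma~\ref{lem:chain} gives a touching path from $q$ to $q'$ with $O(L(s,t)\log U)$ interior vertices. It remains a touching path when we append $s$ and $t$, and Corollary~\ref{cor:touching} gives the upper bound.

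For the lower bound, we join $k=\lfloor\ell/2\rfloor$ copies of $P_m$ at their tips. Let $s$ and $t$ be as in~\eqref{eq:st}, and let
\[ P=\bigcup_{j=0}^{k-1}\bigl(P_m+j(t-s)\bigr). \]
Let $\varphi$ be the linear function with $\varphi(v_0)=\varphi(v_m)=1$. Since $4v_i=v_{i+1}-v_{i-1}$, the maximum of $|\varphi(v_i)|$ over $0\le i\le m$ is attained at the ends, and then $|\varphi(v_i)|\le1/2$ for $0<i<m$. Consequently,
\[ \varphi(s)-1<\varphi(S)<\varphi(s)<-4,\qquad 4<\varphi(t)<\varphi(T)<\varphi(t)+1, \]
and $|\varphi|\le3/2$ at the other vertices of $P_m$.

Hence the parts of $P_m$ where $\varphi\le-3$ and $\varphi\ge3$ are triangular tips at $S$ and $T$. In frame $0$, the first tip satisfies $0\le y\le1$ and $x\le-5/2$, so it lies in $R_0$. Similarly, the second lies in $F_{m-1}$. The slab $|\varphi|\le3$ meets no copy other than $P_m$, and the same holds for its translates and their copies. Thus only consecutive copies meet, and they meet in two triangular tips with a common interior point. So $P$ is a simple polygon.

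The points $s$ and $s+k(t-s)$ are joined by $2k\le\ell$ links through the centers of the copies. Every diffuse reflection path between them crosses all $k$ slabs. By Lemma~\ref{lem:slow}, each crossing contains at least $m$ reflections. Finally, every edge of $P$ lies on a line through two points of $\frac1{16}\ZZ^2$ with coordinates $O(k5^m)$, so $P$ has precision $O(k^225^m)$. If $U\ge\ell^c$ for a large enough constant $c$, we can take $m=\Theta(\log U)$.
\end{proof}

\paragraph{Two-point queries}
The function $D$ does not satisfy the triangle inequality, because two paths cannot be joined at an interior point. Theorem~\ref{thm:precision} bounds the cost of repairing such a joint. This lets us use the standard separator method for distances in trees~\cite{P00}, and gives a partial answer to the query problem of~\cite{BC+16}.

\begin{corollary}\label{cor:queries}
A simple polygon with $n$ vertices and precision $U$ can be preprocessed in polynomial time into a data structure of size $O(n\log n)$ that, given $s,t\in\inter(P)$, reports $D(s,t)$ with additive error $O(\log U)$ in $O(\log n)$ time.
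\end{corollary}

\begin{proof}
Triangulate $P$, and let $c_\Delta$ be the center of mass of the triangle $\Delta$. For interior points $x,x'$ of $P$ in a common triangle $\Delta$, and any $a,b\in P$, we claim that
\begin{equation}\label{eq:quasi}
D(a,b)\le D(a,x)+D(x',b)+O(\log U).
\end{equation}
Let $y$ precede $x$ on an optimal path from $a$, and let $y'$ follow $x'$ on an optimal path to $b$. The path $(y,x,c_\Delta,x',y')$ has at most four links. By Theorem~\ref{thm:precision}, we can replace it by a path with $O(\log U)$ reflections, which proves~\eqref{eq:quasi}. Taking $b=x'$ shows that moving an endpoint within its triangle changes $D$ by $O(\log U)$.

Let $\Delta_s\ni s$ and $\Delta_t\ni t$ be triangles, and let $\Delta$ be any triangle on the path between them in the dual tree. An optimal path from $s$ to $t$ contains a point $x\in\Delta\cap\inter(P)$, so $D(s,x)+D(x,t)\le D(s,t)$. Together with~\eqref{eq:quasi}, this gives
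\[ D(s,t)=D(c_{\Delta_s},c_\Delta)+D(c_\Delta,c_{\Delta_t})\pm O(\log U). \]

Compute a centroid decomposition of the dual tree. For each triangle, store the values of $D$ from its center to the centers of its $O(\log n)$ ancestors in the decomposition. Each value can be computed in polynomial time~\cite{AD06,BC+16}. A query finds $\Delta_s$ and $\Delta_t$ by planar point location, and takes $\Delta$ to be their lowest common ancestor.
\end{proof}

\section{Counting Reflex Vertices}\label{sec:reflex}

In this section, $P$ is a simple polygon. We use the step by which Barequet et al.~\cite{BC+16} pass an unsaturated window, but we count reflex vertices instead of edges.

We recall the standard description of what is hidden from a point $x$ that is either an interior point or a wall point. Every point of $\inter(P)$ not seen by $x$ lies in a \emph{pocket} of $x$. This is a closed subpolygon $Q$ cut off by a chord $ab$, its \emph{window}, where $a$ is a reflex vertex in $\relint(xb)$. No point of $Q\cap\inter(P)$ is seen by $x$, and the angle of $Q$ at $a$ is less than $\pi$. The rays from $x$ that pass close to $ab$, on the side opposite to $Q$, end at wall points $y$ of a single edge. As the rays approach $ab$, these points converge to a point $b'$ with $ab\subset xb'$. In general position, $b'=b$.

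\begin{proposition}\label{pp:pocket}
If $t\in\inter(P)$ lies in a pocket $Q$ of $x$ that contains $k$ reflex vertices of $P$, then $D(x,t)\le k$.
\end{proposition}

\begin{proof}
We use induction on $k$, noting that $k\ge1$ because $a\in Q$. Take $y$ as above, close to $b'$. The interior of the triangle $xyb'$ lies in $\inter(P)$, so $y$ sees $\relint(ab)$. The angle of $Q$ at $a$ is less than $\pi$ and $ay$ is almost parallel to $ab$, so $y$ also sees all points of $Q\cap\inter(P)$ near $a$.

If $y$ sees $t$, then $D(x,t)\le1$. Otherwise $t$ lies in a pocket $Q'$ of $y$. The connected set $Q'\cap\inter(P)$ contains $t$ and no point seen by $y$. It therefore lies in $Q$ and avoids a neighborhood of $a$. So $Q'\subset Q\setminus\{a\}$ contains at most $k-1$ reflex vertices. By induction, $D(x,t)\le1+D(y,t)\le k$.
\end{proof}

\begin{restated}{\ref{thm:reflex}}
The maximum of $D(P)$ over all simple polygons with $r$ reflex vertices is $r$.
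\end{restated}

\begin{proof}
The upper bound follows from Proposition~\ref{pp:pocket}. For the lower bound we use a zigzag corridor, as in~\cite{BC+16}. Let $g(x)$ be the distance from $x$ to $2\ZZ$, and let
\[ P=\{(x,y):0\le x\le r+1,\ g(x)\le y\le g(x)+\tfrac14\}. \]
This polygon has one reflex vertex on each line $x=i$, for $i=1,\dots,r$, and no others. On the lines $x=i\pm\frac12$, all points of $P$ have height in $[\frac12,\frac34]$, while on the line $x=i$ none does. So no segment in $P$ crosses the slab $|x-i|<\frac12$. Every path between the two ends of $P$ thus has at least $r$ turns.
\end{proof}

\section{Conclusion}

Requiring a path to turn only on the walls of a room of precision $U$ multiplies its number of links by $\Theta(\log U)$ in the worst case. With exponentially large coordinates, this loss alone accounts for all but at most one of the reflections needed in the worst simple polygon. We end with some questions that we have not resolved.

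\begin{itemize}\itemsep -1pt
\item Is the largest diffuse reflection diameter of a star-shaped $n$-gon equal to $\lfloor n/2\rfloor-2$ for all large $n$? The only other possible value is $\lfloor n/2\rfloor-1$.
\item What is the best constant in Theorem~\ref{thm:clearance}? Our proof is far from the lower bound given by the polygons $P_m$.
\item Is there a data structure of near-linear size that answers two-point queries in polylogarithmic time exactly, or with constant additive error?
\item Are there star-shaped polyhedra in $\RR^3$ with $n$ faces that need substantially more than $n/2$ reflections?
\end{itemize}

\end{document}
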